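\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Optimal estimates for biharmonic Green functions]{A direct proof of the optimal estimates for biharmonic Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J08; Secondary 35J40, 35B51}

\begin{document}

\begin{abstract}
A short proof is given of the two-sided estimate of Grunau, Robert and Sweers for the Green function of the clamped plate problem in a bounded $C^{4,\gamma}$-smooth domain. The distance to the boundary is inserted into Boggio's formula for the half space, and the bilaplacian of the resulting positive kernel is computed. One integral inequality then gives the estimates from above and from below, in all dimensions $n\ge2$ at once. No blow-up analysis and no previous pointwise bound for the Green function are needed.
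\end{abstract}

\maketitle

\section{Introduction}

In a bounded smooth domain $\Omega\subset\mathbb{R}^n$, the Green function of the Laplacian is comparable to an explicit expression in $|x-y|$, $d(x)$ and $d(y)$, where $d(x):=\operatorname{dist}(x,\partial\Omega)$; see \cite{ChungZhao}. For the Green function $G_\Omega$ of the clamped plate problem
\begin{equation}\label{eq:plate}
\left\{\begin{array}{cl}
\Delta^2u=f&\text{in }\Omega,\\[1mm]
u=|\nabla u|=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
such a statement needs a correction. Boggio's formula \cite{Boggio} shows that $G_\Omega$ is positive in balls, but it changes sign already in some ellipses \cite{Garabedian}.

Pointwise bounds for $|G_\Omega|$ go back to Krasovski\u{\i} \cite{Krasovskij}. Dall'Acqua and Sweers \cite{DS} refined them so as to include the decay at the boundary. The negative part was shown to be at most a multiple of $d(x)^2d(y)^2$ by Dall'Acqua, Meister and Sweers \cite{DMS} for $n=2$, and by Grunau and Robert \cite{GR} for $n\ge3$. Grunau, Robert and Sweers then proved that a correction of this size restores the two-sided estimate. The purpose of this note is to give a simpler proof of their theorem.

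\begin{theorem}[{\cite[Theorem 1]{GRS}}]\label{thm:main}
For every bounded $C^{4,\gamma}$-smooth domain $\Omega\subset\mathbb{R}^n$, $n\ge2$, there are constants $c_1\ge0$ and $c_2>0$ such that
\begin{equation}\label{eq:main}
c_2^{-1}H_\Omega(x,y)\le G_\Omega(x,y)+c_1d(x)^2d(y)^2\le c_2H_\Omega(x,y)
\end{equation}
for all $x,y\in\Omega$. Here
$$
H_\Omega(x,y):=\begin{cases}
\displaystyle |x-y|^{4-n}\min\left\{1,\frac{d(x)^2d(y)^2}{|x-y|^4}\right\}&\text{if }n>4,\\[4mm]
\displaystyle \log\left(1+\frac{d(x)^2d(y)^2}{|x-y|^4}\right)&\text{if }n=4,\\[4mm]
\displaystyle d(x)^{2-n/2}d(y)^{2-n/2}\min\left\{1,\frac{d(x)^{n/2}d(y)^{n/2}}{|x-y|^n}\right\}&\text{if }n=2,3.
\end{cases}
$$
\end{theorem}

The proof in \cite{GRS} takes the bound for $|G_\Omega|$ from \cite{Krasovskij,DS} and interior estimates from below from \cite{Nehari,GS07}. Near the boundary it proceeds by contradiction and blow-up. This requires the convergence result of \cite{GR} and a Liouville theorem in the half space, with a separate treatment for $n=2$. The theorem was later extended to operators of order $2m$ by Pulst \cite{Pulst} and Grunau \cite{Grunau}.

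None of these results is used below. We fix a function $\rho\in C^4(\mathbb{R}^n)$ which is positive in $\Omega$ and equals the signed distance to $\partial\Omega$ near $\partial\Omega$; see \cite[Section 14.6]{GT} for the smoothness of the distance. With $e_n$ the volume of the unit ball, we define for $x,y\in\overline\Omega$, $x\ne y$,
\begin{equation}\label{eq:P}
\begin{split}
r(x,y)&:=\big(|x-y|^2+4\rho(x)\rho(y)\big)^{1/2},\\
P(x,y)&:=\frac1{8ne_n}\int_{|x-y|^2}^{r(x,y)^2}\big(t-|x-y|^2\big)\,t^{-n/2}\,dt.
\end{split}
\end{equation}
In a half space, with $\rho=d$, this is Boggio's formula. In $\Omega$, the kernel $P$ is symmetric, positive and comparable to $H_\Omega$, and it satisfies the boundary conditions exactly. The main point is that $\Delta^2P(x,\cdot)-\delta_x$ is less singular, by one power of $r$, than scaling would suggest. From this we shall deduce
\begin{equation}\label{eq:remainder}
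|G_\Omega(x,y)-P(x,y)|\le C(\Omega)\,\frac{d(x)^2d(y)^2}{r(x,y)^{n-1}}.
\end{equation}
This estimate is more precise than \eqref{eq:main} and gives both of its inequalities. Apart from the defining properties of $G_\Omega$, we need only standard regularity theory for \eqref{eq:plate} with bounded $f$.

Working with an approximate kernel is Levi's parametrix method \cite{Levi}. The closest precedent for the present problem seems to be \cite{DMS}, where a positive part is split off from the solution operator of a planar domain by filling the domain with lima\c{c}ons. Our integral inequality plays the role which the $3G$-estimates have in the perturbation theory of Grunau and Sweers \cite{GS97} on the ball. That paper also contains the comparison of Boggio's kernel with $H_\Omega$ in the ball.

As in \cite{GRS}, one obtains uniform positivity near the diagonal. This is due to \cite{GR} for $n\ge3$; for $n=2$ see \cite{DMS} and \cite[Theorem 6.15]{GGS}.

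\begin{theorem}\label{thm:positive}
For $\Omega$ as in Theorem~\ref{thm:main} there is $r_\Omega>0$ such that $G_\Omega(x,y)>0$ whenever $x,y\in\Omega$ and $|x-y|<r_\Omega$.
\end{theorem}

\section{Some auxiliary results}

We write $G=G_\Omega$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\Omega$ and the fixed function $\rho$, and $A\simeq B$ means $A\lesssim B\lesssim A$. The function $r$ is given by \eqref{eq:P} also for $x=y$. In $\Omega$ we have $\rho\simeq d$. Since $|\rho(x)-\rho(y)|\lesssim|x-y|$ and $(\rho(x)+\rho(y))^2=(\rho(x)-\rho(y))^2+4\rho(x)\rho(y)$, we also have
\begin{equation}\label{eq:r}
r(x,y)\simeq|x-y|+\rho(x)+\rho(y)\simeq|x-y|+d(x)\lesssim1.
\end{equation}

We first state what is taken from the general theory. Part (a) is the $W^{4,p}$-theory of Agmon, Douglis and Nirenberg \cite{ADN} for one $p>n$, followed by Sobolev's embedding; see also \cite[Chapter 2]{GGS}. Part (b) lists the basic properties of the Green function; see \cite[Chapters 2 and 4]{GGS}.

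\begin{proposition}\label{prop:standard}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $f\in L^\infty(\Omega)$.
\begin{enumerate}
\item[(a)] There is exactly one $u\in H^2_0(\Omega)$ with $\Delta^2u=f$. It belongs to $C^2(\overline\Omega)$, and $\|u\|_{C^2(\overline\Omega)}\lesssim\|f\|_\infty$.
\item[(b)] One has $u(x)=\int_\Omega G(x,y)f(y)\,dy$. The kernel $G$ is symmetric. For $x\in\Omega$, the function $G(x,\cdot)\in L^1(\Omega)\cap C^4(\overline\Omega\setminus\{x\})$ satisfies $\Delta^2G(x,\cdot)=\delta_x$ and the boundary conditions in \eqref{eq:plate}.
\end{enumerate}
\end{proposition}

Taylor's formula at a boundary point nearest to $y$ gives, for this solution,
\begin{equation}\label{eq:decay}
|u(y)|\lesssim\rho(y)^2\|f\|_\infty.
\end{equation}
The choice $f=\operatorname{sign}G(y,\cdot)$ shows that
\begin{equation}\label{eq:L1}
\int_\Omega|G(z,y)|\,dz\lesssim\rho(y)^2.
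\end{equation}
The three lemmas which follow concern only the explicit kernel $P$.

\begin{lemma}[Size of the kernel]\label{lem:size}
For $x\ne y$ in $\Omega$ one has $P(x,y)\simeq H_\Omega(x,y)$ and
\begin{equation}\label{eq:size}
\rho(x)^2\rho(y)^2\lesssim\frac{\rho(x)^2\rho(y)^2}{r(x,y)^n}\lesssim P(x,y)\lesssim\frac{\rho(x)^2\rho(y)^2}{r(x,y)^2\,|x-y|^{n-2}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=|x-y|^2$ and $q=r(x,y)^2$, so that $q-s=4\rho(x)\rho(y)$. For $s\le t\le q$,
$$
(t-s)\,q^{-n/2}\le(t-s)\,t^{-n/2}=\Big(1-\frac st\Big)t^{1-n/2}\le\frac{q-s}q\,s^{1-n/2}.
$$
Integrating and using $r\lesssim1$, we get \eqref{eq:size}. Next,
$$
P(x,y)=\frac{s^{2-n/2}}{8ne_n}\,F\Big(\frac{4\rho(x)\rho(y)}s\Big),\qquad
H_\Omega(x,y)=s^{2-n/2}\,h\Big(\frac{d(x)d(y)}s\Big).
$$
Here $F(\lambda)=\int_0^\lambda t(1+t)^{-n/2}\,dt$, while $h(\lambda)$ equals $\min\{1,\lambda^2\}$, $\log(1+\lambda^2)$ or $\min\{\lambda^{2-n/2},\lambda^2\}$ according as $n>4$, $n=4$ or $n<4$. The quotient $F/h$ has finite positive limits at $0$ and at $\infty$, so $F\simeq h$. Since $h$ is nondecreasing, $h(2\lambda)\le4h(\lambda)$ and $\rho\simeq d$, it follows that $P\simeq H_\Omega$.
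\end{proof}

\begin{lemma}[Bilaplacian of the kernel]\label{lem:error}
For $x\in\Omega$, the function $P(x,\cdot)\in C^4(\overline\Omega\setminus\{x\})$ satisfies the boundary conditions in \eqref{eq:plate}. In the sense of distributions in $\Omega$,
$$
\Delta^2P(x,\cdot)=\delta_x+E(x,\cdot),
$$
where $E(x,\cdot)\in C(\overline\Omega)$ and
\begin{equation}\label{eq:error}
|E(x,y)|\lesssim\rho(x)^2\,r(x,y)^{-n-1}.
\end{equation}
\end{lemma}

\begin{proof}
We keep $x$ fixed and regard everything as a function of $y$. Write
$$
a=\rho(x),\qquad\rho=\rho(y),\qquad s=|y-x|^2,\qquad q=r^2=s+4a\rho,
$$
and note that $q>0$ on $\overline\Omega$. Let $\varphi(t)=t^{-n/2}$, and let $\Phi$ be a primitive of $\varphi$. The following four functions would vanish in a half space:
\begin{align*}
\sigma&:=|\nabla\rho|^2-1,&
\theta&:=\big[a-\rho-(x-y)\cdot\nabla\rho\big]+a\sigma,\\
\psi_0&:=4\theta\varphi'(q)+\varphi(q)\Delta\rho,&
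\psi_1&:=4\theta\varphi''(q)+\varphi'(q)\Delta\rho.
\end{align*}

\smallskip\noindent
{\it First step: a formula for $E$.}
From $\nabla q=2(y-x)+4a\nabla\rho$ we get
$$
|\nabla q|^2=4q+16a\theta,\qquad
\Delta q=2n+4a\Delta\rho,\qquad
\nabla\rho\cdot\nabla q=2(\rho+a+\theta+a\sigma).
$$
Since $4t\varphi'+2n\varphi=0$ and $4t\varphi''+2n\varphi'=-4\varphi'$, the chain rule gives
\begin{equation}\label{eq:chain}
\Delta[\Phi(q)]=4a\psi_0,\qquad\Delta[\varphi(q)]=-4\varphi'(q)+4a\psi_1.
\end{equation}
The product rule then gives
\begin{equation}\label{eq:product}
\Delta[(\rho+a)\varphi(q)]=\psi_0+4a\big(\sigma\varphi'(q)+(\rho+a)\psi_1\big).
\end{equation}

Let $Q:=8ne_nP(x,\cdot)=\int_s^q(t-s)\varphi(t)\,dt$. For $y\ne x$,
$$
\nabla Q=(q-s)\nabla[\Phi(q)]-\big(\Phi(q)-\Phi(s)\big)\nabla s.
$$
On $\partial\Omega$ we have $q=s$, so $Q$ and $\nabla Q$ vanish there. We take the divergence and use $|\nabla q|^2-2\nabla q\cdot\nabla s=16a^2(1+\sigma)-4s$ to find
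$$
\Delta Q=16a^2\rho\psi_0+\big(16a^2(1+\sigma)-4s\big)\varphi(q)+4s\varphi(s)-2n\big(\Phi(q)-\Phi(s)\big).
$$
The function $4t\varphi(t)+(2n-4)\Phi(t)$ is constant. Equating its values at $s$ and $q$, we may rewrite the last formula as
\begin{equation}\label{eq:DeltaQ}
\Delta Q=4\Phi(s)-4\Phi(q)+16a(\rho+a)\varphi(q)+16a^2\big(\sigma\varphi(q)+\rho\psi_0\big).
\end{equation}
Both $Q$ and $\nabla Q$ are $o(|y-x|^{1-n})$ as $y\to x$, so \eqref{eq:DeltaQ} holds in the sense of distributions in $\Omega$.

We apply $\Delta$ once more. Since $\nabla[\Phi(s)]=2(y-x)|y-x|^{-n}$, the first term on the right of \eqref{eq:DeltaQ} yields $8ne_n\delta_x$. The other terms belong to $C^2(\overline\Omega)$. By \eqref{eq:chain} and \eqref{eq:product}, the contributions $-16a\psi_0$ of the second term and $16a\psi_0$ of the third cancel. What remains is $8ne_nE(x,\cdot)$, where
\begin{equation}\label{eq:E}
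E(x,\cdot)=\frac{2a^2}{ne_n}\Big(4\sigma\varphi'(q)+4(\rho+a)\psi_1+\Delta\big[\sigma\varphi(q)+\rho\psi_0\big]\Big).
\end{equation}

\smallskip\noindent
{\it Second step: counting powers of $r$.}
Say that a function $v$ has \emph{order} $m$ if $|\nabla^jv|\lesssim r^{m-j}$ in $\Omega$ for $j=0,1,2$, uniformly in $x$. Orders add under multiplication. We claim that
$$
\Delta\rho\text{ has order }0,\qquad a,\rho,\sigma\text{ have order }1,\qquad q,\theta\text{ have order }2.
$$
These functions are bounded in $C^2(\overline\Omega)$ uniformly in $x$, and $r\lesssim1$. So only the inequalities with $j<m$ have to be checked. By \eqref{eq:r} we have $a,\rho\lesssim r$, and hence $|\nabla q|\lesssim r$. As $\sigma$ vanishes on $\partial\Omega$, we have $|\sigma|\lesssim\rho\lesssim r$. The square bracket in the definition of $\theta$ is a first order Taylor remainder of $\rho$, so $|\theta|\lesssim s+a|\sigma|\lesssim r^2$. Finally $\nabla\theta=\frac12(\nabla^2\rho)\nabla q$, so $|\nabla\theta|\lesssim r$. This proves the claim.

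By the chain rule, $\varphi^{(k)}(q)$ has order $-n-2k$. Hence $\psi_0$ has order $-n$ and $\psi_1$ has order $-n-2$. In \eqref{eq:E}, therefore, $\sigma\varphi'(q)$ and $(\rho+a)\psi_1$ have order $-n-1$, and the function in square brackets has order $1-n$. This gives \eqref{eq:error}.
\end{proof}

\begin{lemma}[An integral inequality]\label{lem:integral}
For $\alpha\in\{1,\frac32\}$ and $x,y\in\Omega$ one has
$$
\int_\Omega r(x,z)^{-n-\alpha}P(z,y)\,dz\lesssim\rho(y)^2\,r(x,y)^{2-n-\alpha}.
$$
\end{lemma}

\begin{proof}
Put $R=|x-y|+d(x)\simeq r(x,y)$. We split the integral into two parts and use \eqref{eq:r} and \eqref{eq:size} in each.

Where $|z-y|\le R/2$, we have $r(x,z)\simeq|x-z|+d(x)\ge R/2$ and $P(z,y)\lesssim\rho(y)^2|z-y|^{2-n}$. This part contributes at most a constant times $\rho(y)^2R^{-n-\alpha}R^2$.

Where $|z-y|>R/2$, we have $|z-x|+R\le|z-y|+2R\le5|z-y|$, and so
$$
P(z,y)\lesssim\frac{\rho(z)^2\rho(y)^2}{|z-y|^n}\lesssim\frac{r(x,z)^2\rho(y)^2}{(|z-x|+R)^n}.
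$$
Since $r(x,z)\ge|z-x|$, this part contributes at most a constant times
$$
\rho(y)^2\int_{\mathbb{R}^n}\frac{|\zeta|^{2-n-\alpha}}{(|\zeta|+R)^n}\,d\zeta
=ne_n\,\rho(y)^2R^{2-n-\alpha}\int_0^\infty\frac{t^{1-\alpha}}{(1+t)^n}\,dt.
$$
The last integral is finite because $0<\alpha<2\le n$.
\end{proof}

\section{Proof of the main estimate}

It is enough to consider $x\ne y$. On the diagonal, \eqref{eq:main} follows by letting $y\to x$; for $n\ge4$ all three of its members are infinite there.

For fixed $x\in\Omega$, the function $w=P(x,\cdot)-G(x,\cdot)$ satisfies $\Delta^2w=E(x,\cdot)\in L^\infty(\Omega)$ by Lemma~\ref{lem:error}. By interior regularity, $w\in H^4_{\mathrm{loc}}(\Omega)$. Near $\partial\Omega$ it is $C^4$ up to the boundary, where $w=|\nabla w|=0$. Hence $w\in H^2_0(\Omega)$, and Proposition~\ref{prop:standard} yields
\begin{equation}\label{eq:identity}
P(x,y)-G(x,y)=\int_\Omega E(x,z)\,G(z,y)\,dz.
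\end{equation}

\smallskip\noindent
{\it First step: $|G|\lesssim P$.}
Fix $y\in\Omega$ and put
$$
M(y):=\sup_{x\in\Omega\setminus\{y\}}\frac{|G(x,y)|}{P(x,y)}.
$$
This number is finite. Indeed, by symmetry and by \eqref{eq:decay} applied to $P(y,\cdot)-G(y,\cdot)$, we have $|P(x,y)-G(x,y)|\lesssim\rho(x)^2\|E(y,\cdot)\|_\infty$, while $\rho(x)^2\lesssim\rho(y)^{-2}P(x,y)$ by \eqref{eq:size}.

Let $\varepsilon>0$. Distinguishing whether or not $r(x,z)\le\varepsilon^2$, we see from \eqref{eq:error} that
$$
|E(x,z)|\lesssim\rho(x)^2\big(\varepsilon\,r(x,z)^{-n-3/2}+\varepsilon^{-2n-2}\big).
$$
We insert this into \eqref{eq:identity}. For the first term we use $|G(z,y)|\le M(y)P(z,y)$ and Lemma~\ref{lem:integral} with $\alpha=\frac32$. For the second we use \eqref{eq:L1}. The result is
$$
|G(x,y)-P(x,y)|\lesssim\rho(x)^2\rho(y)^2\big(\varepsilon M(y)\,r(x,y)^{1/2-n}+\varepsilon^{-2n-2}\big).
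$$
Now divide by $P(x,y)$, use \eqref{eq:size} and $r\lesssim1$, and take the supremum over $x$. With $C_0$ independent of $y$ and $\varepsilon$, we obtain
$$
M(y)\le1+C_0\,\varepsilon M(y)+C_0\,\varepsilon^{-2n-2}.
$$
The choice $\varepsilon=1/(2C_0)$ shows that $M(y)\lesssim1$.

\smallskip\noindent
{\it Second step: the two-sided estimate.}
We return to \eqref{eq:identity}. By \eqref{eq:error}, the first step and Lemma~\ref{lem:integral} with $\alpha=1$,
$$
|G(x,y)-P(x,y)|\lesssim\rho(x)^2\int_\Omega r(x,z)^{-n-1}P(z,y)\,dz\lesssim\frac{\rho(x)^2\rho(y)^2}{r(x,y)^{n-1}}.
$$
This is \eqref{eq:remainder}. By \eqref{eq:size}, the right hand side is at most a constant times $r(x,y)P(x,y)$. So there is $r_0>0$ such that
\begin{equation}\label{eq:near}
|G(x,y)-P(x,y)|\le\tfrac12P(x,y)\qquad\text{if }r(x,y)\le r_0.
\end{equation}
If $r(x,y)>r_0$, then \eqref{eq:remainder} gives $|G(x,y)-P(x,y)|\le c_1d(x)^2d(y)^2$ with $c_1=C(\Omega)r_0^{1-n}$. In both cases
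$$
\tfrac12P(x,y)\le G(x,y)+c_1d(x)^2d(y)^2\le\tfrac32P(x,y)+2c_1d(x)^2d(y)^2.
$$
By Lemma~\ref{lem:size} we have $d(x)^2d(y)^2\lesssim P(x,y)\simeq H_\Omega(x,y)$, and Theorem~\ref{thm:main} follows. \hfill$\square$

\section{Proof of Theorem~\ref{thm:positive}}

By compactness it suffices to show that each $x_0\in\overline\Omega$ has a neighbourhood $U$ such that $G(x,y)>0$ for all $x,y\in U\cap\Omega$.

\smallskip
Case I: $x_0\in\partial\Omega$. Here $r(x,y)\to0$ as $x,y\to x_0$, and \eqref{eq:near} gives $G\ge\frac12P\simeq H_\Omega>0$.

\smallskip
Case II: $x_0\in\Omega$. If $n\ge4$, then $H_\Omega(x,y)\to\infty$ as $x,y\to x_0$, and Theorem~\ref{thm:main} applies. If $n=2,3$, we use the classical positivity of $G$ on the diagonal, cf.\ \cite{Nehari}. Equip $H^2_0(\Omega)$ with the scalar product $\langle u,v\rangle=\int_\Omega\Delta u\,\Delta v\,dz$. This space embeds into $C^{0,1/2}(\overline\Omega)$. Evaluation at $x\in\Omega$ is therefore represented by an element $g_x\ne0$ which depends continuously on $x$. For $u$ and $f$ as in Proposition~\ref{prop:standard} we have $u(x)=\langle g_x,u\rangle=\int_\Omega g_xf\,dz$, so $g_x=G(x,\cdot)$. Hence $G(x,y)=\langle g_x,g_y\rangle\to\langle g_{x_0},g_{x_0}\rangle>0$ as $x,y\to x_0$. \hfill$\square$

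\end{document}
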